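\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}\newcommand{\Z}{\mathbb{Z}}\newcommand{\F}{\mathbb{F}}
\newcommand{\Qp}{\Q_p}\newcommand{\Zp}{\Z_p}\newcommand{\DD}{\mathbb{D}}
\newcommand{\fp}{\mathfrak{p}}\newcommand{\fq}{\mathfrak{q}}\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fP}{\mathfrak{P}}\newcommand{\fPb}{{\bar{\mathfrak{P}}}}\newcommand{\fL}{\mathfrak{L}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\cA}{\mathcal{A}}\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}\newcommand{\cR}{\mathcal{R}}\newcommand{\cP}{\mathcal{P}}
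\newcommand{\cM}{\mathcal{M}}\newcommand{\sS}{\mathscr{S}}\newcommand{\sL}{\mathscr{L}}
\newcommand{\vp}{\varphi}\newcommand{\ur}{\mathrm{ur}}\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Gal}{\operatorname{Gal}}\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sel}{\operatorname{Sel}}\newcommand{\Char}{\operatorname{char}}
\newcommand{\ord}{\operatorname{ord}}\newcommand{\loc}{\operatorname{loc}}
\newcommand{\rec}{\operatorname{rec}}\newcommand{\len}{\operatorname{length}}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\Sh}{\mathrm{Sh}}

\begin{document}

\title{On the BDP Iwasawa main conjecture over totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a modular abelian variety over a totally real field $F$, let $K/F$ be a CM extension over which the root number is $-1$, and let $\fp$ be a prime of $F$ of degree one that splits in $K$. Under mild hypotheses, we prove that the anticyclotomic $p$-adic $L$-function of Bertolini--Darmon--Prasanna type and the corresponding Selmer group both have $\mu$-invariant zero. Unless $\fp$ is anomalous, we also prove one inclusion of the main conjecture integrally. No condition of ordinarity or slope is imposed at any prime above $p$. As a consequence, the $\lambda$-rank of the Tate--Shafarevich group is bounded along the tower.
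\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background and main results}
We fix a prime $p\ge5$, a totally real field $F$ and a totally imaginary quadratic extension $K/F$. We also fix a prime $\fp\mid p$ of $F$ with $F_\fp=\Qp$ that splits as $\fP\fPb$ in $K$. Let $f$ be a Hilbert newform over $F$ of parallel weight $2$, trivial character and level $\fn$, with Hecke field $M$. Our first hypothesis is:
\begin{enumerate}
\item[(H1)] The root number of $f$ over $K$ is $-1$.
\end{enumerate}
Then $f$ gives rise to an abelian variety $A/F$ of dimension $[M:\Q]$ with an action of $\cO_M$, parametrized by a Shimura curve. Let $\lambda\mid p$ be a prime of $M$. Put $\cO=\cO_{M,\lambda}$, $\F=\cO/\lambda$, $T=T_\lambda A$ and $V=T/\lambda T$. We further assume:
\begin{enumerate}
\item[(H2)] $p$ is prime to $\fn$ and to the class number of $K$.
\item[(H3)] The image of $G_F$ in $\mathrm{Aut}_\F(V)$ contains a conjugate of $\SL_2(\F_p)$.
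\item[(H4)] At every prime $w\mid\fn$ of $K$ that is not split over $F$, the group of rational components of the N\'eron model of $A/K_w$ has no $\lambda$-torsion.
\end{enumerate}
The last condition is empty under the classical Heegner hypothesis. For an elliptic curve without complex multiplication, (H2)--(H4) exclude only finitely many $p$.

Let $K_\infty/K$ be the anticyclotomic $\Zp$-extension unramified outside $\fp$, with layers $K_n$ and Galois group $\Gamma$. Put $\Lambda=\cO[[\Gamma]]$ and $\Lambda^\ur=(\cO\otimes_{\Zp}W)[[\Gamma]]$, where $W$ is the ring of Witt vectors of $k=\overline{\F}_p$. Let $\Sel_{(\emptyset,0)}\subset H^1(K_\infty,A[\lambda^\infty])$ consist of the classes that lie in the Kummer image at all places not above $\fp$ and vanish at $\fPb$; there is no condition at $\fP$. Its Pontryagin dual, with the contragredient action, is denoted by $\cX_{(\emptyset,0)}$.

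The analytic counterpart is an element $\fL\in\Lambda^\ur$, defined in \S\ref{sec:series}, whose values at finite characters are logarithms of Heegner points. For $F=\Q$ it is the function of Bertolini--Darmon--Prasanna \cite{BDP,CH}. For general $F$, the $p$-adic Waldspurger formula of Liu--Zhang--Zhang \cite{LZZ} relates its square to central values of $L$-functions; see also \cite{Li}. The main conjecture compares $\fL^2$ with $\Char_\Lambda\cX_{(\emptyset,0)}$. Our starting point is the following result.

\begin{theorem}[{\cite[Theorem 1.5]{KO}, \cite[Theorem A]{LZ}}]\label{thm:old}
Let $F=\Q$, and assume the Heegner hypothesis and the other standing hypotheses of \cite{LZ}. Then $\fL^2\in\Char_\Lambda(\cX_{(\emptyset,0)})\Lambda^\ur[1/p]$. If $\ord_p(a_p(f))\ge\frac1{p+1}$, this holds without inverting $p$.
\end{theorem}

The first assertion is due to Kobayashi--Ota and the second to Lei--Zhao. Over $\Q$, the vanishing of $\mu(\fL)$ is known by work of Hsieh \cite{Hs} and Burungale \cite{Bu}, based on Hida's method \cite{Hi}. The second assertion therefore amounts to $\mu(\cX_{(\emptyset,0)})=0$.

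Less is known for $F\ne\Q$. Howard \cite{Ho2} proved one inclusion of the Heegner point main conjecture at ordinary primes, and the Heegner points in the tower are non-torsion by Cornut--Vatsal \cite{CV2} and Aflalo--Nekov\'a\v{r} \cite{AN}. The function studied in \cite{Hs} is no longer $\fL$: it comes from the Hilbert modular variety, whose CM points do not give points of $A$. We prove the following two theorems for every $F$.

\begin{lthm}\label{thmA}
Assume \emph{(H1)--(H4)} and $a_\fp(f)\not\equiv1\pmod\lambda$. Then
\[
\fL^2\in\Char_\Lambda\left(\cX_{(\emptyset,0)}\right)\Lambda^\ur .
\]
\end{lthm}

\begin{lthm}\label{thmB}
Assume \emph{(H1)--(H4)}.
\begin{enumerate}
\item The $\mu$-invariant of $\fL$ is zero.
\item The module $\cX_{(\emptyset,0)}$ is finitely generated over $\cO$.
\item The dimension of $\Sha(A/K_n)[\lambda]$ is bounded independently of $n$, and $\operatorname{rank}_{\cO_M}A(K_n)=p^n+O(1)$.
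\end{enumerate}
\end{lthm}

The condition on $a_\fp(f)$ is automatic at a non-ordinary prime. For $F=\Q$, Theorem~\ref{thmA} thus removes the slope restriction from Theorem~\ref{thm:old}. For $F\neq\Q$ the two theorems appear to be new, apart from the growth of the rank (compare \cite{CV2,AN,Ne}) and the overlap with \cite{Ho2} at ordinary primes. For results related to part (3) over $\Q$, see \cite{Ma,LLM}. We do not prove the opposite inclusion, and we do not treat primes $\fp$ of higher degree.

\subsection{Strategy of proof}
In \cite{LZ}, the algebraic $\mu$-invariant is bounded by estimating the Perrin-Riou map at finite characters, and this is where the slope condition enters. We work modulo $\lambda$ instead. The main steps are as follows.
\begin{itemize}
\item In \S\ref{sec:indep} we prove a linear independence theorem for functions on a Shimura curve over $F$ in characteristic $p$. It is the analogue of theorems of Sinnott \cite{Si}, Hida \cite{Hi} and Burungale \cite{Bu}. The plan of combining local rigidity with an isogeny theorem is due to Chai \cite{Ch1} and Hida. See \cite{Ji} for recent work on the underlying Tate-linear conjecture.
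\item In \S\ref{sec:mu} we deduce that $\mu(\fL)=0$. By pulling back an invariant differential along a Heegner point, we then show that its conjugates span a subspace of $A(K_{n,\fP})/\lambda$ of dimension at least $p^n-p^{n-1}-O(1)$, whatever the slope.
\item In \S\ref{sec:B} we apply Kolyvagin's method at a single layer $K_n$, with one auxiliary prime, to prove Theorem~\ref{thmB}.
\item In \S\ref{sec:A} we treat the remaining height-one primes of $\Lambda$, by a variant of the arguments of Howard \cite{Ho1} and Kobayashi--Ota \cite{KO}. The local input is proved in Appendix~\ref{app}.
\end{itemize}

\section{Heegner points and Selmer groups}
We assume (H1)--(H4) from now on and write $a=a_\fp(f)$. Fix a complex conjugation $\tau$ and an embedding $\overline{\Q}\subset\mathbb{C}_p$ inducing $\fP$, so that $K\subset\Qp$. Let $\sigma\in\Gal(\Qp^{\rm ab}/\Qp(\mu_{p^\infty}))$ be the Frobenius. For $b\in\Zp^\times$, let $r(b)$ be the element of inertia with cyclotomic character $b$. Since $\SL_2(\F_p)$ is perfect, (H3) persists over solvable extensions of $F$.

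Let $m$ be a squarefree product of primes of $F$ inert in $K$. Let $H_n(m)$ be the class field of $K^\times\hat F^\times(\cO_F+m\fp^{n+1}\cO_K)^{\wedge\times}$, and put $H_n=H_n(1)$. By (H2),
\[
\Gal(H_\infty(m)/K)=\Gamma\times\Delta(m),\qquad \Gamma=r(1+p\Zp),
\]
where $\Delta(m)$ is finite and $\Delta=\Delta(1)$ has order prime to $p$. The roots of unity of $K$ are distinct modulo $\fP$. Hence the kernel of $\Delta(m)\to\Delta$ is $\prod_{\ell\mid m}G_\ell$, with $G_\ell=\langle\sigma_\ell\rangle$ cyclic of order $N\ell+1$. Primes of $K$ that are not split over $F$ split completely in $K_\infty$, and the others are finitely decomposed. We put $\Gamma_n=\Gal(K_n/K)$ and
\[
Q=\{b\in K\cap\Zp^\times: b\bar b=1\}=\{\beta/\bar\beta:\beta\in K^\times\text{ a unit at }\fp\}.
\]
The group $Q$ is dense in $\Zp^\times$.

\subsection{Shimura curves}
By (H1) and the theorem of Tunnell and Saito, there is a quaternion algebra $B\supset K$ over $F$, split at exactly one real place, such that the transfer of $f$ to $B_v^\times$ has a non-zero $K_v^\times$-invariant functional for every finite $v$. Identify $B_\fp$ with $M_2(\Qp)$ so that $K_\fp$ is diagonal. Let $\Sh_U$ be the compactified Shimura curve of level $U\subset\hat B^\times$. We always take $U_\fp=\mathrm{GL}_2(\Zp)$, and a superscript $(\fp)$ means that the component at $\fp$ is omitted.

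We use the following facts from Carayol's work \cite[\S\S4--6, 10, 11]{Ca}; see also \cite[\S3]{CV1} and \cite[\S2]{LZZ}. They are classical when $F=\Q$.

\begin{enumerate}
\item[(S1)] For small $U$, the curves $\Sh_U$ have smooth proper models over $W$. Their limit $\sS$ carries an action of $\hat B^{(\fp)\times}$, and elements of reduced norm one preserve each connected component. Away from the cusps, the transition maps are \'etale, and there is a $p$-divisible group $\cG$ of dimension $1$ and height $2$ whose deformation rings are the completed local rings of $\sS$.

\item[(S2)] Let $z$ be a fixed point of $K^\times$ in $\mathbb{C}\smallsetminus\mathbb{R}$, and normalize the Artin map so that $\rec(s)[z,g]=[z,sg]$. The point $[z,1]$ is the canonical lift of an ordinary point $x\in\sS(k)$. Let $q$ be the Serre--Tate coordinate at $x$, and let $x(q)\in\sS(W[[q-1]])$ be the tautological point. Put $u(t)=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ and $d=\operatorname{diag}(p,1)$. For a suitable order of the basis of $\Qp^2$, the quasi-canonical lifts are $x(\mathbf{e}(t))=[z,u(t)]$, where $\mathbf{e}:\Qp/\Zp\simeq\mu_{p^\infty}$. Moreover $\rec(d)=\sigma^{-1}$ modulo $\rec(\hat F^\times)$.

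\item[(S3)] Suppose $F\ne\Q$. Let $K'$ be the compositum of $F$ with any imaginary quadratic field in which $p$ splits. There is a smooth proper curve $C'$ over a finite field, carrying an abelian scheme $\cA'$ with an action of a maximal order $\cO_D$ of $D=B\otimes_FK'$, with the following properties. For a prime $\fq\mid\fp$ of $K'$ we have $\cA'[\fq^\infty]=\cG'\oplus\cG'$, with the natural action of $\cO_{D,\fq}=M_2(\Zp)$. The strict henselization of $\sS_k$ at $x$ is isomorphic to that of $C'$ at a point $x'$, by an isomorphism identifying $\cG$ with $\cG'$.
\end{enumerate}
If $F=\Q$, then (S3) holds with $K'=\Q$ and $C'$ the curve itself, with any cusps removed.

Let $\beta\in K^\times$ be a unit at $\fp$. Then $[z,u(t)]\beta^{(\fp)}=[z,\beta_\fp^{-1}u(t)\beta_\fp]$. Hence
\begin{equation}\label{eq:Q}
\beta^{(\fp)}\text{ fixes $x$ and acts on the formal disc by }q\mapsto q^{(\beta/\bar\beta)^{\pm1}}.
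\end{equation}

\subsection{The modular parametrization}
The transfer of $f$ is realized over $M$ inside $\varinjlim_U\mathrm{Mor}_F(\Sh_U,A)\otimes\Q$, where the limit is over all levels \cite[\S3.2]{YZZ}. By the choice of $B$, it contains a non-zero vector $\pi$ fixed by $\mathrm{GL}_2(\Zp)$, by $\hat F^\times\hat\cO_K^\times$, and by $K_v^\times$ for all non-split $v$. At split primes we may take the new vector. Fix a small level $U$ for $\pi$, normalized by these groups. We call a prime \emph{good} if it is prime to $p\fn$ and unramified in $K$, and $U$ is a maximal compact subgroup of $\mathrm{GL}_2$ there.

The $\cO_M$-module $\mathrm{Mor}_F(\Sh_U,A)$ is finitely generated, and it has no $\lambda$-torsion by (H3). We scale $\pi$ so that it lies in this module and is not divisible by $\lambda$. After multiplying by an element of $\cO_M\smallsetminus\lambda$ that kills the torsion, the invariance properties and the Hecke relations of $\pi$ hold exactly.

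Let $\cA/\Zp$ be the abelian scheme extending $A/F_\fp$. By the N\'eron property, $\pi$ extends to $\sS\to\cA_W$. The $\lambda$-component of $\operatorname{Lie}\cA$ is free of rank one over $\cO$. A basis gives an $\cO$-valued invariant differential $\eta$ and a logarithm $\log$. We fix an embedding $\F\subset k$ and let $\omega$ be the resulting reduction of $\pi^*\eta$ to $\sS_k$.

\begin{lemma}\label{lem:omega}
The form $\omega$ is non-zero on every connected component of $\sS_k$.
\end{lemma}
\begin{proof}
Let $J=\operatorname{Pic}^0(\Sh_U)$. By (H3), there is a good prime $\fq$ such that $T_\fq$ preserves the geometric components and $a_\fq(f)\not\equiv N\fq+1\pmod\lambda$. The correspondence $T_\fq-N\fq-1$ defines a map $\Sh_U\to J$, whose composite with $\pi_*:J\to A$ is $(a_\fq(f)-N\fq-1)\pi$. So $\pi_*$ is not divisible by $\lambda$, and $T_pJ\to V$ is non-zero.

The geometric components $C$ are conjugate over $F$ and defined over an abelian extension. By (H3), each map $\operatorname{Jac}(C)\otimes\cO_M\to A$ is therefore surjective on $\lambda$-adic Tate modules. Since $W$ is unramified and $p>2$, Raynaud's theorem \cite[Corollaire 3.3.6]{Ra} shows that the map of $\lambda$-divisible groups over $W$ is an epimorphism with $p$-divisible kernel. It is thus surjective on Lie algebras, and the lemma follows.
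\end{proof}

\subsection{Heegner series and the $p$-adic $L$-function}\label{sec:series}
Let $\cR=(\cO\otimes W)[[q-1]]$ and $\partial=q\frac{d}{dq}$. Define operators on power series by
\[
\vp g=g^\sigma(q^p),\qquad \vp\psi g=\tfrac1p\textstyle\sum_{\zeta\in\mu_p}g(\zeta q),\qquad g^\flat=g-\vp\psi g .
\]
The module $\DD=\cR^{\psi=0}$ is free over $(\cO\otimes W)[[\Zp^\times]]$ on the generator $q$, and $\partial$ is bijective on it.

For $\Psi\in\cA(W[[q-1]])$, put $l_\Psi=\log\Psi$ and $h_\Psi=\partial l_\Psi$. Then $\Psi^*\eta=h_\Psi\,dq/q$. So $h_\Psi\in\cR$ and $l_\Psi^\flat=\partial^{-1}h_\Psi^\flat\in\DD$. Define $\mathsf{S}\Psi$ by $\vp\mathsf{S}\Psi=\sum_{\zeta\in\mu_p}\Psi(\zeta q)$, and put
\[
\mathsf{E}\Psi=\mathsf{S}\Psi-a\Psi+\vp\Psi,\qquad \Psi_n=\Psi^{\sigma^{-n-1}}(\zeta_{n+1}),\qquad\zeta_n=\mathbf{e}(p^{-n}).
\]

For $g\in\hat B^{(\fp)\times}$, let $\Phi_g(q)=\pi(x(q)g)$. Let $\cP$ be the $\cO_M$-span of the series $\Phi_g(q^b)$ with $b\in\Zp^\times$. Modulo $\rec(\hat F^\times)$, every element of $\Gal(K^{\rm ab}/K)$ has the form $\rec(s)r(b)$ with $s\in\hat K^{(\fp)\times}$. This element sends $\Phi_g(\zeta)$ to $\Phi_{sg}(\zeta^b)$ for all $\zeta\in\mu_{p^\infty}$. An integral series is determined by its values on $\mu_{p^\infty}$, so $\Gal(K^{\rm ab}/K)$ acts on $\cP$. On the decomposition group, this is the action in which $\sigma$ acts on coefficients and $r(b)$ acts by $q\mapsto q^b$.

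\begin{lemma}\label{lem:E}
For every $\Psi\in\cA(W[[q-1]])$, the point $\mathsf{E}\Psi$ vanishes modulo $p$. In particular,
\[
(p\psi-a+\vp)l_\Psi\in p\cR\qquad\text{and}\qquad\psi h_\Psi\equiv ah_\Psi\pmod p .
\]
If $\Psi\in\cP$, then $\mathsf{E}\Psi=0$.
\end{lemma}
\begin{proof}
Modulo $p$, the operator $\vp$ is the Frobenius endomorphism of $\cA_{\F_p}$, which is injective on $k[[q-1]]$-points, and $\vp\mathsf{S}=p$. So $\mathsf{S}$ is the Verschiebung, and the sum of the two is $a$. The displayed statements follow on applying $\log$ and $\partial$.

The neighbours of $[z,u(t)g]$ under $T_\fp$ are the points $[z,d\,u((t+i)/p)g]$ for $0\le i<p$, and $[z,pd^{-1}u(pt)g]$. By (S2), the relation $T_\fp\pi=a\pi$ says that $\mathsf{E}\Phi_g$ vanishes on $\mu_{p^\infty}$.
\end{proof}

Whenever $\mathsf{E}\Psi=0$, we have
\begin{equation}\label{eq:trace}
\operatorname{Tr}\Psi_{n+1}=a\Psi_n-\Psi_{n-1}\qquad(n\ge1),
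\end{equation}
where the trace is from $W[\zeta_{n+2}]$ to $W[\zeta_{n+1}]$.

Let $\mathbf{H}=\Gal(\Qp^{\rm ab}/K_{\infty,\fP})$. It is topologically generated by $r(\mu_{p-1})$ and an element $\sigma\gamma_0$ with $\gamma_0\in r(1+p\Zp)$. Since $k$ is algebraically closed, successive approximation gives $Y\in W[[\Gamma]]^\times$ with $Y^\sigma\gamma_0=Y$. Put $\epsilon=\sum_{\xi\in\mu_{p-1}}q^\xi$. Then $\DD^{\mu_{p-1}}=\Lambda^\ur Y\epsilon$, and so
\begin{equation}\label{eq:inv}
\DD^{\mathbf{H}}=\Lambda Y\epsilon,\qquad(\DD/\lambda^N)^{\mathbf{H}}=(\Lambda/\lambda^N)Y\epsilon .
\end{equation}

Put $\Theta=\sum_{\delta\in\Delta}\delta\Phi_1$. The points $y_n=\Theta_n\in A(K_n)$ are the Heegner points of the tower. We define $\fL\in\Lambda^\ur$ by
\[
l_\Theta^\flat=\fL\,\epsilon .
\]
By \eqref{eq:inv}, we have $\fL=Y\sL$ with $\sL\in\Lambda$. Fix an embedding $\cO\subset\mathbb{C}_p$. Since $l_\Theta-l_\Theta^\flat$ is a function of $q^p$, every character $\chi$ of $\Gamma$ of order $p^n>1$ satisfies
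\begin{equation}\label{eq:interp}
\sum_{\gamma\in\Gamma_n}\chi^{-1}(\gamma)\log\Theta(\zeta_{n+1})^\gamma=\chi(\fL)\sum_{b\in(\Z/p^{n+1})^\times}\chi^{-1}(r(b))\zeta_{n+1}^b .
\end{equation}
The left-hand side is one of the $p$-adic torus periods evaluated in \cite{LZZ}. We shall not need that evaluation.

The lattice $d^nu(p^{-n})\Zp^2$ is the order of conductor $p^n$ in $K_\fp$, so it is symmetric in $\fP$ and $\fPb$. Everything above therefore applies to the same Heegner points at $\fPb$.

\subsection{Kolyvagin classes}
A \emph{Kolyvagin prime of level $N$} is a good prime $\ell$ of $F$ whose Frobenius in $\Gal(K(A[\lambda^N])/F)$ is conjugate to $\tau$. Then $N\ell+1$ and $a_\ell(f)$ lie in $\lambda^N$. We have $H^1(K_\ell,T/\lambda^N)=H^1_f\oplus H^1_{\rm tr}$, where $H^1_f$ is the unramified part and $H^1_{\rm tr}=\Hom(G_\ell,T/\lambda^N)$.

Let $m$ be a squarefree product of such primes. Choose $g_m\in\prod_{\ell\mid m}B_\ell^\times$ moving each standard vertex to a neighbour, and put
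\[
\Theta(m)=\sum_{\delta\in\Delta}\tilde\delta\prod_{\ell\mid m}\Big(\sum_{i=1}^{N\ell}i\sigma_\ell^i\Big)\Phi_{g_m},
\]
where $\tilde\delta\in\Delta(m)$ lifts $\delta$. The usual telescoping identity shows that $\Theta(m)$ is fixed by $\Delta(m)$ modulo $\lambda^N\cP$. By (H3), the Kummer class of $\Theta(m)_n\in A(H_n(m))$ descends to a unique class $\kappa_n(m)\in H^1(K_n,T/\lambda^N)$. These classes satisfy \eqref{eq:trace}, and they have the following standard properties \cite[\S\S3--6]{Gr}, \cite[\S\S4--5]{Ne}.

\begin{enumerate}
\item[(K1)] For $w\nmid m$, the image of $\kappa_n(m)$ in $H^1(K_{n,w},A)$ is unramified. So it vanishes if $w\nmid\fn$, and by (H4) it vanishes if $w$ is not split over $F$.
\item[(K2)] Let $w\mid\ell$ with $\ell\nmid m$, and let $\Fr\in G_F$ be a Frobenius element above $w$. Then $\loc_w\kappa_n(m\ell)\in H^1_{\rm tr}$, and its value at $\sigma_\ell$ is $\Fr\big(\kappa_n(m)(\Fr^2)\big)$, up to a fixed sign.
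\end{enumerate}
To see the shape of the formula in (K2), let $P'$ be a $\lambda^N$-division point of the reduction of $\Theta(m)_n$. The congruence relation gives the value $(a_\ell(f)-(N\ell+1)\Fr)P'$. This equals $N\ell\cdot\Fr^{-1}(1-\Fr^2)P'$.

\begin{lemma}\label{lem:cheb}
Let $\F'/\F$ be finite and $V'=V\otimes\F'$. Let $Z\subset H^1(K_n,V')$ be a finite $\F'[\Gal(K_n/F)]$-submodule, and let $\mathsf{q}$ be a non-zero quadratic form on the space of $\tau$-equivariant linear maps $Z\to V'$. For every $N$, there are infinitely many Kolyvagin primes of level $N$ with a Frobenius element $\Fr$ such that $\Fr=\tau$ on $K_n(A[\lambda^N])$ and $\mathsf{q}(c\mapsto c(\Fr^2))\ne0$.
\end{lemma}
\begin{proof}
Put $L=K_n(A[\lambda^N])$. The group $\Gal(L/K_n)$ contains the scalar $-1$, so $Z$ injects into $\Hom(G_L,V')$. For $g\in G_L$, let $\xi_g(c)=c(g)$. As $V$ is absolutely irreducible over $K_n$, the maps $\xi_g$ span $\Hom(Z,V')$.

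We have $c((\tau g)^2)=(\xi_g+\tau\xi_g\tau)(c)$. The maps $\xi_g+\tau\xi_g\tau$ form an additive group that spans the $\tau$-equivariant maps. By polarization, $\mathsf{q}$ cannot vanish on this group. Now apply Chebotarev's theorem to $\tau g$.
\end{proof}

\section{A linear independence theorem}\label{sec:indep}
Let $R\subset k[[q-1]]$ be the henselization of the local ring of $\sS_k$ at $x$. By \eqref{eq:Q}, it is stable under $q\mapsto q^b$ for $b\in Q$. The class of the extension $\cG[p]$ over $R$ is represented by a unit $w\in R^\times$, and $w/q$ is a $p$-th power in $k[[q-1]]$. Hence $dq/q=dw/w$ is a basis of $\Omega_{R/k}$.

\begin{theorem}\label{thm:indep}
Let $b_1,\dots,b_s\in\Zp^\times$ satisfy $b_i/b_j\notin K$ for $i\ne j$. If $h_1,\dots,h_s\in R$ and $\sum_ih_i(q^{b_i})=0$, then every $h_i$ is constant.
\end{theorem}

We first treat pairs.

\begin{proposition}\label{prop:pair}
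Let $b\in\Zp^\times$. If $R$ and its image under $q\mapsto q^b$ generate a field of transcendence degree one over $k$, then $b\in K$.
\end{proposition}
\begin{proof}
Choose $K'\neq K$ as in (S3), and a finite field $k_0$ over which $C'$ and $x'$ are defined. Write $k_0[[t]]$ for the completed local ring at $x'$. The substitution $q\mapsto q^b$ comes from an automorphism of $\cG'_{x'}$, so it is defined over $k_0$. We obtain two embeddings of $k_0(C')$ into $k_0((t))$. By hypothesis, their compositum $L$ is a function field in one variable.

Let $A_1,A_2$ and $\cG_1,\cG_2$ be the two pullbacks of $\cA'$ and of $\cG'$ to $L$. Over $k_0[[t]]$ there is an isomorphism $\iota:\cG_1\to\cG_2$. On the special fibre, it acts on the multiplicative and \'etale parts by scalars with ratio $b^{\pm1}$.

We show that $\iota$ is defined over a finite extension of $L$. Over $L^{\rm sep}$, each $\cG_i$ is an extension of $\Qp/\Zp$ by $\mu_{p^\infty}$, with a class $q_i\in\varprojlim(L^{\rm sep})^\times/p^n$. A homomorphism $\cG_1\to\cG_2$ is a pair $(c_1,c_2)\in\Zp^2$ with $q_1^{c_1}=q_2^{c_2}$. The field $k_0((t))$ is separable over $L$, so this equation may be tested in $k_0((t))^{\rm sep}$. There we may take $q_1=q$ and $q_2=q^b$, and $q$ is not a $p$-th power. Hence
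\[
\Hom_{L^{\rm sep}}(\cG_1,\cG_2)=\Zp\iota .
\]

Let $\rho$ be the character of $G_L$ on this line. Let $\delta$ be the product of the characters on $\Hom(\Qp/\Zp,\cG'^{\text{\'et}})$ and $\Hom(\mu_{p^\infty},\cG')$ over the ordinary locus of $C'$. Then $\rho^2$ is the quotient of the two pullbacks of $\delta$. The character $\delta$ is attached to a Tate twist of the determinant of the Dieudonn\'e crystal, which is a unit-root crystal on all of $C'$. So $\delta$ is everywhere unramified, and by class field theory it has finite order on the geometric fundamental group. (For a modular curve, $\delta$ is trivial by the Weil pairing.)

Over a finite extension of $L$, the character $\rho$ thus factors through the Galois group of the constant field. It is also trivial on a decomposition group at $t=0$, because $\iota$ is defined over $k_0((t))$. Hence $\rho$ has finite order, and $\iota$ is defined over a finite extension $L'/L$.

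By de Jong's theorem \cite[Theorem 2.6]{dJ}, we have
\[
\Hom_{L'}(A_1,A_2)\otimes\Zp=\Hom_{L'}(A_1[p^\infty],A_2[p^\infty]).
\]
So some $\cO_D$-linear homomorphism $A_1\to A_2$ induces a non-zero multiple of $\iota$. Its specialization at $t=0$ lies in the $K'$-algebra $E=\mathrm{End}^0_D(\cA'_{x'}\otimes k)$.

Now $E\otimes_{K'}K'_\fq$ embeds into $\mathrm{End}^0(\cG'_{x'})=\Qp\times\Qp$. Hence $\dim_{K'}E\le2$, and the two projections $E\to\Qp$ have the same image $E_0$, a field of degree at most two over $K'$. We conclude that $b\in E_0$.

The field $E_0$ does not depend on $b$, and every element of $Q$ satisfies the hypothesis of the proposition. Since $Q$ generates $K$ over $F$, we get $E_0=KK'$. This finishes the proof when $F=\Q$. Otherwise, we use two choices of $K'$ for which the fields $KK'$ are distinct; their intersection is $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
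Let $\mathbf{R}\subset k[[q_1-1,\dots,q_s-1]]$ be the henselization of $R^{\otimes s}$ at the origin. Let $I$ be the kernel of the map $\mathbf{R}\to k[[q-1]]$ given by $q_i\mapsto q^{b_i}$. The ring $R'=\mathbf{R}/I$ is an excellent henselian local domain, so its completion is a domain (EGA IV, 18.9.2). The formal subscheme $H=\operatorname{Spf}\hat R'$ of $\hat{\mathbb{G}}_m^s$ is stable under the diagonal action of $Q$, and hence of its closure $\Zp^\times$.

Chai's rigidity theorem \cite[Theorem 4.3]{Ch2} states that a reduced and irreducible closed formal subscheme of $\hat{\mathbb{G}}_m^s$ over $k$ that is stable under an open subgroup of $\Zp^\times$ is a formal subtorus. So $H$ is a subtorus, and $R'$ is regular.

We claim that the characters $q_i|_H$ are pairwise non-proportional. Let $t$ be a uniformizer of $R$, and let $t_i\in R'$ be its $i$-th copy. If the claim fails for $i\neq j$, then $q_j=q_i^{b_j/b_i}$ on $H$, so $t_j\in k[[t_i]]$. Consider the valuation of $\operatorname{Frac}R'$ given by the order of vanishing at the origin. Its residue field has transcendence degree $\dim R'-1$ over $k$, whereas its restriction to $k(t_i,t_j)$ has residue field $k$. Since $\operatorname{Frac}R'$ has transcendence degree $\dim R'$, the elements $t_i$ and $t_j$ are algebraically dependent. Proposition~\ref{prop:pair} then gives $b_j/b_i\in K$, a contradiction.

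The function $\sum_jh_j(q_j)$ lies in $I$, so it vanishes on $H$. Fix $i$. For each $j\ne i$, choose a cocharacter of $H$ that kills $q_j$ but not $q_i$. Apply the difference operators along these cocharacters, with independent variables $w_j$. Only the $i$-th term survives. Write $h_i=\int_{\Zp}q^y\,d\nu(y)$ for a $k$-valued measure $\nu$. Substitutions $w\mapsto w^c$ with $c\ne0$ are injective on power series, so we obtain
\[
\int_{\Zp}q^y\prod_{j\ne i}(w_j^y-1)\,d\nu(y)=0 .
\]
By Mahler's theorem, $\nu$ kills every product of $s$ continuous functions that vanish at $0$. Taking characteristic functions shows that $\nu$ is supported at $0$. Thus $h_i$ is constant.
\end{proof}

\section{Studying the Heegner series modulo $\lambda$}\label{sec:mu}
We begin with two lemmas that allow us to apply Theorem~\ref{thm:indep} to $\Theta$.

\begin{lemma}\label{lem:nonconst}
The expansion of $\omega$ at $x$ is not a constant multiple of $dq/q$.
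\end{lemma}
\begin{proof}
Suppose that it is, and let $C$ be the component of $\sS_k$ through $x$. By Lemma~\ref{lem:omega} and \eqref{eq:Q}, the form $\omega|_C$ spans a line that is stable under all the elements $\beta^{(\fp)}$.

Let $\fq$ be a good prime that splits in $K$, and choose $\beta$ with valuations $1$ and $0$ at the primes above $\fq$. Then $\omega|_C$ is fixed by $\SL_2(\cO_{F,\fq})$ and by its conjugate under $\beta$. These two groups generate $\SL_2(F_\fq)$. Modulo the centre, $T_\fq^2-(N\fq+1)$ is a sum of $N\fq(N\fq+1)$ elements of $\SL_2(F_\fq)$. Hence $a_\fq(f)^2\equiv(N\fq+1)^2\pmod\lambda$. This fails when the Frobenius at $\fq$ has trace $0$ and determinant $1$ on $V$, and such $\fq$ exist by (H3).
\end{proof}

For $\delta\in\Delta$, write $\delta=\rec(s_\delta)r(b_\delta)$ with $s_\delta\in\hat K^{(\fp)\times}$, taking $s_1=b_1=1$. Put $\Delta_0=\Delta\cap\rec(\hat K^{(\fp)\times})$.

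\begin{lemma}\label{lem:Delta}
The group $\Delta_0$ fixes $\Phi_1$. If $\delta/\delta'\notin\Delta_0$, then $b_\delta/b_{\delta'}\notin K$.
\end{lemma}
\begin{proof}
Let $\rec(s)r(b)\in\Delta$, and put $e=|\Delta|$. Viewing $b$ as an id\`ele at $\fP$, we have $(sb^{\pm1})^e\in\beta\hat F^\times\hat\cO_K^{(\fp)\times}$ for some $\beta\in K^\times$. The component at $\fp$ gives $b^{\pm e}=\beta/\bar\beta$.

If $b=1$, then $\beta\in F$. So $s_v\in F_v^\times\cO_{K,v}^\times$ at every split $v$, and $s$ fixes $\pi$.

If $b\in K$, then $b\bar b$ is a totally positive root of unity. So $b\in Q$, and $r(b)\in\rec(\hat K^{(\fp)\times})$. Applying this to $\delta/\delta'$ gives the second assertion.
\end{proof}

\begin{proposition}\label{prop:mu}
We have $\sL\notin\lambda\Lambda$.
\end{proposition}
\begin{proof}
Otherwise $h_\Theta^\flat\equiv0\pmod\lambda$. Lemma~\ref{lem:E} gives $h_\Theta\equiv\vp\psi h_\Theta\equiv a\vp h_\Theta$. Iterating, we see that $h_\Theta$ is constant modulo $\lambda$.

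Write $s_\delta^*\omega=h_\delta\,dq/q$ with $h_\delta\in R$. By Lemma~\ref{lem:Delta}, the image of $h_\Theta$ in $k[[q-1]]$ is
\[
|\Delta_0|\sum_{\delta\in\Delta/\Delta_0}b_\delta h_\delta(q^{b_\delta}).
\]
Since $p\nmid|\Delta_0|$, Theorem~\ref{thm:indep} shows that $h_1$ is constant. This contradicts Lemma~\ref{lem:nonconst}.
\end{proof}

Fix a topological generator $\gamma_1$ of $\Gamma$ and put $X=\gamma_1-\gamma_1^{-1}$. Then $\F[\Gamma_n]=\F[X]/(X^{p^n})$ and $\tau X=-X\tau$. For an element $c$ of a module, $|c|$ denotes the length of the submodule that it generates.

\begin{proposition}\label{prop:local}
In the $\F[\Gamma_n]$-module $A(K_{n,\fP})/\lambda$, we have $|y_n|\ge p^n-p^{n-1}-O(1)$.
\end{proposition}
\begin{proof}
Let $n\ge1$ and $W_n=W[\zeta_{n+1}]$. The different of $W_n/W$ is divisible by $p$. So $P\mapsto P^*\eta$ defines a homomorphism of $\F[\Gamma]$-modules
\[
\cA(W_n)/\lambda\longrightarrow\F\otimes\Omega_{W_n/W}\longrightarrow\big(k[q]/(q-1)^{p^n(p-1)}\big)\,dq/q .
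\]
The point $y_n$ is a $\Gamma$-conjugate of $\Theta(\zeta_{n+1})$, whose image is $h_\Theta\,dq/q$.

Identify $k[q]/(q^{p^{n+1}}-1)$ with the space of functions on $\Z/p^{n+1}$. The ideal generated by $(q-1)^{p^n(p-1)}$ consists of the functions invariant under translation by $p^n$. We may therefore project the target onto the part supported on $1+p\Z$. That part is $k[\Gamma_n]$ modulo the invariants of the subgroup of order $p$, which is $k[X]/(X^{p^n-p^{n-1}})$. The projection of $h_\Theta\,dq/q$ is the image of $\fL$. By Proposition~\ref{prop:mu}, its $X$-adic valuation is bounded independently of $n$.
\end{proof}

\section{The proof of Theorem~\ref{thmB}}\label{sec:B}
Part (1) is Proposition~\ref{prop:mu}. For the other parts, we use the following observation. Consider the direct sum, over all $w\nmid\fp$, of the unramified parts of the groups $H^1(K_{n,w},A)[\lambda]$. Only the split primes dividing $\fn$ contribute, and they are finitely decomposed. So this sum has bounded dimension, and it is killed by a power $X^c$ independent of $n$.

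\begin{proposition}\label{prop:bound}
Suppose that $s\in H^1(K_n,V)$ lies in the Kummer image at all places not above $\fp$ and vanishes at $\fPb$. Then $|s|\le2p^{n-1}+O(1)$.
\end{proposition}
\begin{proof}
Put $\Omega=\F[\Gamma_n]$. By Proposition~\ref{prop:local}, one of the two Kummer classes $y=y_n\pm\tau y_n$ satisfies
\[
|\loc_\fP y|=|\loc_\fPb y|\ge p^n-p^{n-1}-O(1).
\]
Since $\dim A(K_{n,\fP})/\lambda\le p^n+2$, there is $j=p^{n-1}+O(1)$ such that $X^j$ maps $A(K_{n,\fP})/\lambda$ into $\Omega\loc_\fP y$. We take $j\ge c$ and put $y'=X^jy$. This is again an eigenvector for $\tau$.

Let $\ell$ be a Kolyvagin prime of level one, with a Frobenius element $\Fr$ equal to $\tau$ on $K_n(V)$. Put $Z=\Omega y+\Omega s+\Omega\tau s$ and $\xi(v)=v(\Fr^2)$ for $v\in Z$. Since $\tau$ inverts $\sigma_\ell$, the class $X^j(\kappa_n(\ell)\mp\tau\kappa_n(\ell))$ is related to $y'$ as in (K2). By (K1), it lies in the Kummer image away from $\ell$. After subtracting an element of $\Omega y$, it also vanishes at $\fP$.

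Pair this class with $\gamma'^{-1}s$, where $\gamma'\in\Gamma_n$. Only the places above $\ell$ contribute to the reciprocity law. Writing $e$ for the Weil pairing, we get
\[
\sum_{\gamma\in\Gamma_n}e\big(\tau\xi(\gamma^{-1}y'),\,\xi(\gamma^{-1}\gamma'^{-1}s)\big)=0 .
\]
We have $\tau\xi(\gamma^{-1}y')=\pm\xi(\gamma y')$. Identify $\Hom_\F(Z,V)$ with $\Hom_\Omega(Z,V\otimes\Omega)$ by sending $\xi$ to $v\mapsto\sum_\gamma\xi(\gamma^{-1}v)\otimes\gamma$, and extend $e$ to an $\Omega$-bilinear form. The relations above then say that $e(\xi y',\xi s)=0$ in $\Omega$. By Lemma~\ref{lem:cheb}, this holds for every $\tau$-equivariant $\xi$.

If $\xi$ is anti-equivariant, then $X\xi$ is equivariant. Polarizing, we obtain
\[
X^2\big(e(\xi y',\xi's)+e(\xi'y',\xi s)\big)=0\qquad\text{for all }\xi,\xi'\in\Hom_\Omega(Z,V\otimes\Omega).
\]
The ring $\Omega$ is self-injective. So there are $\alpha,\beta\in\Hom_\Omega(Z,\Omega)$ such that $\alpha$ factors through $\loc_\fPb$, and
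\[
\alpha(y)=X^{p^n-|\loc_\fPb y|},\qquad\beta(s)=X^{p^n-|s|}.
\]
Take $\xi=v_1\otimes\alpha$ and $\xi'=v_2\otimes\beta$, where $v_1,v_2$ is a basis of $V$. Since $\alpha(s)=0$, we get $X^{j+2}\alpha(y)\beta(s)=0$. Hence $|s|\le j+2+p^n-|\loc_\fPb y|$.
\end{proof}

We now prove part (2). Suppose that $\Sel_{(\emptyset,0)}[\lambda]$ is infinite. It is cofinitely generated over $\F[[\Gamma]]$, so it contains a copy of the Pontryagin dual of $\F[[\Gamma]]$. By (H3), we have $H^1(K_n,V)=H^1(K_\infty,A[\lambda^\infty])[\lambda]^{\Gamma^{p^n}}$. So for every $n$, the Selmer group contains a class $s\in H^1(K_n,V)$ with $|s|=p^n$.

At $w\nmid\fp$, the image of $s$ in $H^1(K_{n,w},A)$ is unramified. At $\fPb$, the class $s$ lies in the kernel of $H^1(K_{n,\fPb},V)\to H^1(K_{\infty,\fPb},A[\lambda^\infty])$, which has dimension at most $4$. Thus Proposition~\ref{prop:bound} applies to $X^{c+4}s$. It gives $p^n\le2p^{n-1}+O(1)$, which is false for large $n$. Hence $\cX_{(\emptyset,0)}/\lambda$ is finite, as required.

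For part (3), consider the localization map from the usual $\lambda$-Selmer group of $A/K_n$ to $A(K_{n,\fPb})/\lambda$. Its kernel embeds into the finite group $\Sel_{(\emptyset,0)}[\lambda]$. Therefore
\[
\operatorname{rank}_{\cO_M}A(K_n)+\dim_\F\Sha(A/K_n)[\lambda]\le p^n+O(1).
\]
Since $\sL\ne0$, formula \eqref{eq:interp} shows that all but finitely many finite characters of $\Gamma$ occur in $A(K_\infty)\otimes_{\cO_M}\mathbb{C}_p$. So the rank is at least $p^n-O(1)$, and both assertions follow. \qed

\section{The proof of Theorem~\ref{thmA}}\label{sec:A}
We now assume $a\not\equiv1\pmod\lambda$. Then $H^0(K_\fP,V)=H^2(K_\fP,V)=0$, and likewise at $\fPb$. We identify $\varprojlim H^1(K_n,T)$ with $H^1(K,T\otimes\Lambda)$. The next proposition is proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:classes}
There are classes $\boldsymbol\kappa(m)\in H^1(K,T\otimes\Lambda/\lambda^N)$, indexed by $N$ and by the squarefree products $m$ of Kolyvagin primes of level $N$, with the following properties. The classes $\boldsymbol\kappa(1)$ are the reductions of one class in $H^1(K,T\otimes\Lambda)$.
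\begin{enumerate}
\item Over $K_\infty$, each component of $\boldsymbol\kappa(m)$ is a $\Lambda$-linear combination of the classes $\kappa_n(m)$.
\item The class $\loc_\ell\boldsymbol\kappa(m\ell)$ lies in $H^1_{\rm tr}\otimes\Lambda$. It is the image of $\loc_\ell\boldsymbol\kappa(m)\in H^1_f\otimes\Lambda$ under an isomorphism $H^1_f\simeq H^1_{\rm tr}$.
\item There is $\mathbf{c}\in H^1(K_\fP,T\otimes\Lambda)$, with non-zero image in $H^1(K_\fP,V)$, such that each $\loc_\fP\boldsymbol\kappa(m)$ is a multiple of $\mathbf{c}$. Moreover $\loc_\fP\boldsymbol\kappa(1)=\mathbf{u}\mathbf{c}$, where $\mathbf{u}\in\Lambda$ divides $\sL$. The same holds at $\fPb$, with a class $\bar{\mathbf{c}}$ and some $\bar{\mathbf{u}}\ne0$.
\end{enumerate}
\end{proposition}

Let $S$ be the ring of integers of a finite extension of $\operatorname{Frac}\cO$, with uniformizer $\varpi$. Define $\Sel_{(0,\emptyset)}$ by interchanging $\fP$ and $\fPb$.

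\begin{proposition}\label{prop:special}
There is a constant $C$ such that, for all but finitely many $\chi:\Gamma\to S^\times$, the $\chi$-eigenspace of $\Sel_{(0,\emptyset)}\otimes S$ has length at most $2\ord_\varpi\chi(\sL)+C$.
\end{proposition}
\begin{proof}
Put $T_\chi=(T\otimes\Lambda)\otimes_{\Lambda,\chi}S$ and $A_\chi=T_\chi\otimes\Qp/\Zp$. By (H3), the group $H^1(K,A_\chi)$ is the $\chi$-eigenspace of $H^1(K_\infty,A[\lambda^\infty])\otimes S$, and its $\varpi^i$-torsion is $H^1(K,A_\chi[\varpi^i])$.

The representation $\operatorname{Ind}_K^FT_\chi$ is symplectic. So for each place $v$ of $F$ there is a perfect symmetric pairing on $\bigoplus_{w\mid v}H^1(K_w,A_\chi[\varpi^i])$, given by $c\cup\tau c'$. These pairings satisfy the global reciprocity law. At $\fp$, the two summands are free of rank two over $S/\varpi^i$, isotropic, and dual to each other.

We exclude the zeros of $\sL\bar{\mathbf{u}}$. We also exclude those $\chi$ for which $H^0(K_w,A_\chi)$ is infinite for some $w\mid\fn$. There are finitely many of these, since split primes are finitely decomposed. For the remaining $\chi$ and for $w\mid\fn$, the unramified subgroup of $H^1(K_w,A_\chi)$ is a quotient of the group of components of $A[\lambda^\infty]^{I_w}\otimes S$. Its order therefore divides a fixed power $p^c$.

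\smallskip\noindent\emph{Step 1: local conditions.}
We impose the following conditions on $H^1(K_w,A_\chi[\varpi^i])$:
\begin{itemize}
\item at $w\nmid\fp\fn m$, the flat cohomology of the finite flat model of $A_\chi[\varpi^i]$ given by the N\'eron model;
\item at $w\mid\fn$, the kernel of the map to $H^1(K_w,A_\chi)$;
\item at $w\mid m$, the transverse subgroup;
\item at $\fP$ and $\fPb$, the direct summands generated by $\chi(\mathbf{c})$ and $\chi(\bar{\mathbf{c}})$.
\end{itemize}
Each condition at level $i$ is the inverse image of the condition at any higher level. The first three are isotropic. For the second, this holds because its classes lift to torsion classes in $H^1(K_w,T_\chi)$.

Put $\kappa(m)=p^c\chi(\boldsymbol\kappa(m))$. At $w\nmid\fp m$, the class $\chi(\boldsymbol\kappa(m))$ becomes a Kummer class over an unramified extension, by Proposition~\ref{prop:classes}(1). So it is flat if $w\nmid\fn$, and its image in $H^1(K_w,A_\chi)$ is unramified if $w\mid\fn$. Hence $\kappa(m)$ satisfies all four conditions.

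Pair $\kappa(1)$ with itself, modulo every power of $\varpi$. Reciprocity gives $\chi(\mathbf{u}\bar{\mathbf{u}})\langle\chi(\mathbf{c}),\chi(\bar{\mathbf{c}})\rangle=0$. So the lines at $\fP$ and $\fPb$ are exact annihilators of each other, and the fourth condition is isotropic as well.

Put $\varepsilon=\ord_\varpi(p^c\chi(\mathbf{u}))$ and fix $j>\varepsilon$. Choose $N$ such that $\lambda^NS=\varpi^\nu S$ with $\nu\ge2j$. Let $H(m)\subset H^1(K,A_\chi[\varpi^j])$ be the Selmer group defined by our conditions, and put $e(m)=\nu-|\kappa(m)|$. Localizing at $\fP$ shows that $e(1)\le\varepsilon$. Whenever $e(m)\le\varepsilon$, we set
\[
v(m)=\varpi^{\nu-j-e(m)}\kappa(m)\in H(m),\qquad\bar v(m)=\varpi^{j-1}v(m)\ne0 .
\]

\smallskip\noindent\emph{Step 2: adding a prime.}
Suppose that $e(m)\le\varepsilon$ and $\loc_\ell\bar v(m)\ne0$. We claim that $e(m\ell)\le e(m)$ and
\begin{equation}\label{eq:step}
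\len H(m)-2e(m)\le\len H(m\ell)-2e(m\ell).
\end{equation}
By Proposition~\ref{prop:classes}(2), we have $|\loc_\ell\kappa(m\ell)|=|\loc_\ell\kappa(m)|=\nu-e(m)$. So $t=e(m)-e(m\ell)$ is non-negative, and $|\loc_\ell v(m\ell)|=j-t$.

Let $L=\loc_\ell H(m)\subset H^1_f$ and $L'=\loc_\ell H(m\ell)\subset H^1_{\rm tr}$. Then $\len L'\ge j-t$. Reciprocity shows that $L$ and $L'$ are orthogonal, so $\len L\le2j-\len L'\le j+t$. The two localization maps have the same kernel. Hence $\len H(m)-\len H(m\ell)\le2t$, which is \eqref{eq:step}.

\smallskip\noindent\emph{Step 3: reducing the rank.}
Put $V'=V\otimes_\F S/\varpi$, and let $H^\pm$ be the eigenspaces of $\tau$ on $H^1(K,V')$. Suppose that $Z=H(m)[\varpi]$ has dimension at least two, and write $\bar v=\bar v(m)$.

First assume that $Z$ lies in neither eigenspace. Choose $s\in Z$ such that $\bar v$ and $s$ are independent and do not lie in a common eigenspace. Then $\bar v^+\otimes s^-\ne s^+\otimes\bar v^-$. So $\xi\mapsto\det(\xi\bar v,\xi s)$ is a non-zero quadratic form on the $\tau$-equivariant maps $Z+\tau Z\to V'$. Lemma~\ref{lem:cheb} gives a prime $\ell$ at which $\bar v$ and $s$ span $H^1_f(K_\ell,V')$. By reciprocity, $H(m\ell)[\varpi]$ vanishes at $\ell$. Its dimension is therefore $\dim Z-2$.

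Now assume $Z\subset H^\pm$, and choose $\ell$ with $\loc_\ell\bar v\ne0$. The kernel of $\loc_\ell$ on $H(m\ell)[\varpi]$ has dimension $\dim Z-1$ and lies in $H^\pm$. By reciprocity, the image lies in the line $H^1_{\rm tr}(K_\ell,V')^\mp$. So either the dimension drops, or it stays the same and $m\ell$ falls under the first case.

After finitely many steps we reach $m$ for which $H(m)$ is cyclic. Then \eqref{eq:step} gives
\[
\len H(1)\le j+2e(1).
\]

\smallskip\noindent\emph{Step 4: changing the condition at $\fp$.}
Put $\delta=\varepsilon-e(1)$, so that $|\loc_\fP v(1)|=j-\delta$. The kernel $H_0$ of $\loc_\fP$ on $H(1)$ has length at most $2e(1)+\delta$.

Let $H'\supset H_0$ be the group obtained by removing the condition at $\fPb$. The quotient $H'/H_0$ embeds into $H^1(K_\fPb,A_\chi[\varpi^j])/S\chi(\bar{\mathbf{c}})$, which is dual to the line at $\fP$. By reciprocity, its image annihilates $\loc_\fP v(1)$, so it has length at most $\delta$. Therefore $\len H'\le2\varepsilon$.

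A class in the $\chi$-eigenspace of $\Sel_{(0,\emptyset)}\otimes S$ vanishes at $\fP$, is flat at $w\nmid\fp\fn$, and is unramified at $w\mid\fn$. So the $\varpi^j$-torsion of that eigenspace has a subgroup of bounded index contained in $H'$. Since $j$ is arbitrary and $\mathbf{u}$ divides $\sL$, the proposition follows.
\end{proof}

We can now finish the proof of Theorem~\ref{thmA}. By Theorem~\ref{thmB}, the ideal $\Char_\Lambda\cX_{(\emptyset,0)}$ is generated by a distinguished polynomial $G$. Choose $S$ so that it contains the roots of $G$. Complex conjugation identifies the eigenspace in Proposition~\ref{prop:special} with the dual of $\cX_{(\emptyset,0)}\otimes_{\Lambda,\chi}S$. Hence
\[
\ord_\varpi\chi(G)\le2\ord_\varpi\chi(\sL)+C
\]
for all but finitely many $\chi$. Let $\chi_0$ be a zero of $G$. Take $\chi(\gamma_1)=\chi_0(\gamma_1)+\varpi^i$, divide by $i$, and let $i\to\infty$. We find that the multiplicity of $\chi_0$ as a zero of $G$ is at most twice its multiplicity as a zero of $\sL$. Thus $G$ divides $\sL^2$ in $\Lambda$. Since $\fL=Y\sL$, Theorem~\ref{thmA} follows. \qed

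\appendix
\section{Power series and local points}\label{app}
We keep the hypothesis $a\not\equiv1\pmod\lambda$ and prove Proposition~\ref{prop:classes}. Let $\hat A$ be the $\lambda$-component of the formal group of $\cA$. We call $(\theta_n)_{n\ge0}$ a \emph{trace sequence} if it satisfies \eqref{eq:trace}.

\subsection{Trace sequences at a non-ordinary prime}
Suppose first that $a\in\lambda$. Then $\cA(k)$ has no $\lambda$-torsion, and inertia acts on $V$ through the fundamental characters of level two. So $V$ has no invariants over $\Qp^{\rm ab}$.

Let $\Lambda'=\Lambda/\lambda^N$ with $N\le\infty$. Put $\omega_n=\gamma_1^{p^n}-1$, $\nu_n=\omega_n/\omega_{n-1}$ and $\Lambda'_n=\Lambda'/\omega_n$. In the rings $\Lambda_n'$, the trace is the projection, and restriction is multiplication by $\nu_n$. The next lemma is Sprung's decomposition \cite{Sp}.

\begin{lemma}\label{lem:sprung}
The recursion $\tilde\theta_{n+1}=a\tilde\theta_n-\nu_n\tilde\theta_{n-1}$ gives a bijection from the set of pairs $(\tilde\theta_0,\tilde\theta_1)\in\Lambda'^2$ onto the set of trace sequences $\theta_n\in\Lambda_n'$.
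\end{lemma}
\begin{proof}
Given a trace sequence, lift $\theta_{n+1}$ and $\theta_n$ to $\Lambda'$ arbitrarily. Then $a\tilde\theta_n-\tilde\theta_{n+1}=\nu_n\tilde\theta_{n-1}$ for some lift $\tilde\theta_{n-1}$ of $\theta_{n-1}$. Descending induction and compactness give surjectivity.

If $\tilde\theta_n=\omega_ne_n$ for all $n$, then $e_{n-1}=ae_n-\nu_{n+1}e_{n+1}$. Both coefficients lie in the maximal ideal, so $e_0=e_1=0$.
\end{proof}

Write $\theta^\sharp=\tilde\theta_0$. Suppose that $N$ is finite. By compactness, the image of $\theta^\sharp$ in $\Lambda'_i$ depends only on $\theta_0,\dots,\theta_n$ for some $n\ge i$. The ring $\Lambda'_n$ is self-injective. So after restriction to level $n$, this image is a fixed $\Lambda$-linear combination of $\theta_0,\dots,\theta_n$.

Let $G$ be $G_{K_\fP}$, $G_{K_\fPb}$, or the Galois group of the maximal extension of $K$ unramified outside a suitable finite set. Since $V^G=0$, there is a map $P^1\to P^2$ of finite free $\Lambda$-modules such that
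\[
H^1(G,T\otimes L)=\ker(P^1\otimes L\to P^2\otimes L),
\]
functorially in the finitely generated $\Lambda$-module $L$. So the lemma and the remark after it apply to trace sequences in these cohomology groups. They also apply at a Kolyvagin prime $\ell$, where the cohomology is $H^1(K_\ell,T/\lambda^N)\otimes\Lambda_n'$. By uniqueness, $\sharp$ commutes with localization and with reduction.

We put $\boldsymbol\kappa(m)=(\kappa_n(m))_n^\sharp$. Parts (1) and (2) of Proposition~\ref{prop:classes} follow from this discussion and (K2).

\subsection{A local generator}
We continue to assume $a\in\lambda$. Let $\cM$ be the kernel of $\mathsf{E}$ on $\hat A(W[[q-1]])$. The next lemma is a version of Perrin-Riou's theory of Coleman series for formal groups \cite{PR}.

\begin{lemma}\label{lem:M}
The map $\Psi\mapsto l_\Psi^\flat$ is an isomorphism $\cM\simeq\DD$.
\end{lemma}
\begin{proof}
For $\Psi\in\cM$ we have
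\begin{equation}\label{eq:euler}
l_\Psi^\flat=\Big(1-\frac{a\vp}{p}+\frac{\vp^2}{p}\Big)l_\Psi .
\end{equation}
If this vanishes, then $(1-a\vp+p\vp^2)h_\Psi=0$, so $h_\Psi=0$. Then $l_\Psi$ is a constant killed by $p-a\sigma+\sigma^2$, hence zero. So $\Psi$ is a constant torsion point of $\hat A(W)$, and $\Psi=0$.

For surjectivity, we show that the map
\[
\hat A(W[[q-1]])\to\DD\oplus\cR,\qquad\Psi\mapsto\big(l_\Psi^\flat,\ p^{-1}(p\psi-a+\vp)l_\Psi\big)
\]
is onto. It is defined by Lemma~\ref{lem:E}. By completeness, we may work modulo $\lambda$.

By Lemma~\ref{lem:E}, we have $h_\Psi\equiv h_\Psi^\flat\pmod\lambda$. The elements of $\DD/\lambda$ lie in the image of $\partial$, so their leading terms have the form $c(q-1)^{i-1}$ with $p\nmid i$. Every such term is the leading term of some $h_\Psi$: take $\Psi\equiv i^{-1}c(q-1)^i$ in formal coordinates. Successive approximation shows that the first component is onto.

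Next, $\vp\Psi$ maps to an element of $(0,\,l_\Psi^\flat+\vp\cR)$. Finally, for $g\in\cR$, the point with logarithm $pg$ maps to $(0,\vp g)$ modulo $\lambda$. Since $\cR=\DD\oplus\vp\cR$, the lemma follows.
\end{proof}

Let $\Xi\in\cM$ correspond to $Y\epsilon$. It is fixed by $\mathbf{H}$, so the points $\Xi_n\in\hat A(K_{n,\fP})$ form a trace sequence. Put $\mathbf{c}=(\Xi_n)_n^\sharp$.

By \eqref{eq:euler}, the element $p^{-1}(p+1-a)\log\Xi(1)$ is a unit. So $\Xi(1)$ generates $\hat A(\Zp)\simeq p\cO$. The relation $\mathsf{E}\Xi=0$ at $q=1$ reads $(p-1)\Xi_0=(a-2)\Xi(1)$, so $\Xi_0$ is also a generator. Hence $\mathbf{c}$ has non-zero image in $H^1(K_\fP,V)$.

Since $\cA(k)$ is a torsion group without $\lambda$-torsion, $\cP$ maps to $\cM$. The group $\mathbf{H}$ acts on $\Theta(m)$ through $\Delta(m)$, so it fixes $\Theta(m)$ modulo $\lambda^N\cM$. By Lemma~\ref{lem:M} and \eqref{eq:inv}, we have $\Theta(m)\equiv\mathbf{u}_m\Xi\pmod{\lambda^N\cM}$ for some $\mathbf{u}_m\in\Lambda$.

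The classes $\loc_\fP\kappa_n(m)$ and $\mathbf{u}_m\Xi_n$ thus agree over $W[\zeta_{n+1}][1/p]$. As $V$ has no invariants over that field, they are equal. Hence $\loc_\fP\boldsymbol\kappa(m)=\mathbf{u}_m\mathbf{c}$. For $m=1$ we have $\Theta=\sL\Xi$ exactly, so $\mathbf{u}=\sL$.

\subsection{The ordinary case}
Suppose now that $a$ is a unit, and let $\alpha\equiv a$ be the unit root of $t^2-at+p$. Let $\boldsymbol\kappa(m)$ be the norm-compatible sequence
\[
\alpha^{-n}\big(\kappa_n(m)-\alpha^{-1}\kappa_{n-1}(m)\big),\qquad n\ge1 .
\]
Parts (1) and (2) of Proposition~\ref{prop:classes} are then immediate.

Let $T^+\subset T$ be the Tate module of $\hat A$. As $\alpha\not\equiv1$, the group $\cA(\F_p)$ has no $\lambda$-torsion, and the reductions of $T^+$ and $T/T^+$ have no local $H^0$ or $H^2$. So the Kummer image over $K_{n,\fP}$ is $\hat A(K_{n,\fP})=H^1(K_{n,\fP},T^+)$. Moreover $H^1(K_\fP,T^+\otimes\Lambda)$ is a free direct summand of rank one in $H^1(K_\fP,T\otimes\Lambda)$. Let $\mathbf{c}$ be a generator. By (K1), every $\loc_\fP\boldsymbol\kappa(m)$ is a multiple of $\mathbf{c}$.

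Over $W$, the group $\hat A$ is isomorphic to $\hat{\mathbb{G}}_m\otimes\cO$. The Verschiebung acts on it by $\alpha$, so $\alpha^{-1}\mathsf{S}$ corresponds to Coleman's norm operator. By Coleman's theorem \cite{Co}, every norm-compatible sequence in the groups $\hat A(W[\zeta_{n+1}])$ has the form $(\alpha^{-n}\Psi_n)_n$ for a unique $\Psi\in\hat A(W[[q-1]])$. Sending the sequence to $l_\Psi^\flat$ gives a $\Lambda$-linear map $\Lambda\mathbf{c}\to\Lambda^\ur\epsilon$.

The series attached to $\loc_\fP\boldsymbol\kappa(1)=\mathbf{u}\mathbf{c}$ is $\Theta-\alpha^{-1}\vp\Theta$, and its image is $\fL\epsilon$. So $\mathbf{u}$ divides $\fL$ in $\Lambda^\ur$, and hence divides $\sL$ in $\Lambda$.

In both the ordinary and the non-ordinary case, the same argument applies at $\fPb$. There $\bar{\mathbf{u}}\ne0$ by Proposition~\ref{prop:mu} for $\fPb$. This completes the proof of Proposition~\ref{prop:classes}. \qed

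\begin{thebibliography}{LLM}
\bibitem[AN]{AN} E.~Aflalo and J.~Nekov\'a\v{r}, \emph{Non-triviality of CM points in ring class field towers}, Israel J. Math. 175 (2010).
\bibitem[BDP]{BDP} M.~Bertolini, H.~Darmon and K.~Prasanna, \emph{Generalized Heegner cycles and $p$-adic Rankin $L$-series}, Duke Math. J. 162 (2013).
\bibitem[Bu]{Bu} A.~Burungale, \emph{On the non-triviality of the $p$-adic Abel--Jacobi image of generalised Heegner cycles modulo $p$, II: Shimura curves}, arXiv:1504.02342.
\bibitem[Ca]{Ca} H.~Carayol, \emph{Sur la mauvaise r\'eduction des courbes de Shimura}, Compositio Math. 59 (1986).
\bibitem[CH]{CH} F.~Castella and M.-L.~Hsieh, \emph{Heegner cycles and $p$-adic $L$-functions}, Math. Ann. 370 (2018).
\bibitem[Ch1]{Ch1} C.-L.~Chai, \emph{Families of ordinary abelian varieties: canonical coordinates, $p$-adic monodromy, Tate-linear subvarieties and Hecke orbits}, preprint, 2003.
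\bibitem[Ch2]{Ch2} C.-L.~Chai, \emph{A rigidity result for $p$-divisible formal groups}, Asian J. Math. 12 (2008).
\bibitem[Co]{Co} R.~Coleman, \emph{Division values in local fields}, Invent. Math. 53 (1979).
\bibitem[CV1]{CV1} C.~Cornut and V.~Vatsal, \emph{CM points and quaternion algebras}, Doc. Math. 10 (2005).
\bibitem[CV2]{CV2} C.~Cornut and V.~Vatsal, \emph{Nontriviality of Rankin--Selberg $L$-functions and CM points}, in: $L$-functions and Galois representations, Cambridge Univ. Press, 2007.
\bibitem[dJ]{dJ} A.~J.~de Jong, \emph{Homomorphisms of Barsotti--Tate groups and crystals in positive characteristic}, Invent. Math. 134 (1998).
\bibitem[Gr]{Gr} B.~Gross, \emph{Kolyvagin's work on modular elliptic curves}, in: $L$-functions and arithmetic, Cambridge Univ. Press, 1991.
\bibitem[Hi]{Hi} H.~Hida, \emph{The Iwasawa $\mu$-invariant of $p$-adic Hecke $L$-functions}, Ann. of Math. 172 (2010).
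\bibitem[Ho1]{Ho1} B.~Howard, \emph{The Heegner point Kolyvagin system}, Compos. Math. 140 (2004).
\bibitem[Ho2]{Ho2} B.~Howard, \emph{Iwasawa theory of Heegner points on abelian varieties of $\mathrm{GL}_2$ type}, Duke Math. J. 124 (2004).
\bibitem[Hs]{Hs} M.-L.~Hsieh, \emph{Special values of anticyclotomic Rankin--Selberg $L$-functions}, Doc. Math. 19 (2014).
\bibitem[Ji]{Ji} R.~Jiang, \emph{$p$-adic monodromy and mod $p$ unlikely intersections, I and II}, arXiv:2308.06854 and arXiv:2512.00687.
\bibitem[KO]{KO} S.~Kobayashi and K.~Ota, \emph{Anticyclotomic main conjecture for modular forms and integral Perrin-Riou twists}, Adv. Stud. Pure Math. 86 (2020).
\bibitem[LLM]{LLM} A.~Lei, M.~F.~Lim and K.~M\"uller, \emph{Asymptotic formula for Tate--Shafarevich groups of $p$-supersingular elliptic curves over anticyclotomic extensions}, arXiv:2203.14164.
\bibitem[LZ]{LZ} A.~Lei and L.~Zhao, \emph{On the BDP Iwasawa main conjecture for modular forms}, arXiv:2211.04377.
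\bibitem[Li]{Li} H.~Li, \emph{A $p$-part Birch and Swinnerton-Dyer formula over totally imaginary quadratic extension of totally real fields}, arXiv:2608.11969.
\bibitem[LZZ]{LZZ} Y.~Liu, S.~Zhang and W.~Zhang, \emph{A $p$-adic Waldspurger formula}, Duke Math. J. 167 (2018).
\bibitem[Ma]{Ma} A.~Matar, \emph{Kolyvagin's work and anticyclotomic tower fields: the supersingular case}, Acta Arith. 201 (2021).
\bibitem[Ne]{Ne} J.~Nekov\'a\v{r}, \emph{The Euler system method for CM points on Shimura curves}, in: $L$-functions and Galois representations, Cambridge Univ. Press, 2007.
\bibitem[PR]{PR} B.~Perrin-Riou, \emph{Th\'eorie d'Iwasawa $p$-adique locale et globale}, Invent. Math. 99 (1990).
\bibitem[Ra]{Ra} M.~Raynaud, \emph{Sch\'emas en groupes de type $(p,\dots,p)$}, Bull. Soc. Math. France 102 (1974).
\bibitem[Si]{Si} W.~Sinnott, \emph{On the $\mu$-invariant of the $\Gamma$-transform of a rational function}, Invent. Math. 75 (1984).
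\bibitem[Sp]{Sp} F.~Sprung, \emph{On pairs of $p$-adic $L$-functions for weight-two modular forms}, Algebra Number Theory 11 (2017).
\bibitem[YZZ]{YZZ} X.~Yuan, S.~Zhang and W.~Zhang, \emph{The Gross--Zagier formula on Shimura curves}, Ann. of Math. Studies 184, 2013.
\end{thebibliography}

\end{document}
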